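# Eternal Vertex Cover and m-Eternal Domination Are EXPTIME-Complete on Graphs of Bounded Treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of Eternal Vertex Cover and m-Eternal Domination. Both are EXPTIME-complete, even on bipartite graphs of constant treedepth. The best previous hardness result for either problem was NP-hardness, and their status on bounded treewidth was open. We also prove that neither problem is fixed-parameter tractable parameterized by vertex integrity, which answers the main open question of Misra, Ordyniak, Paesani and Rychlicki. Finally, both problems require time $2^{\Omega(n)}$ on graphs of constant pathwidth. None of these lower bounds uses an unproved assumption.

## 1. Introduction

Defender places $k$ guards on vertices of his choice in a graph $G$. In each round Attacker makes an attack. Then, simultaneously, each guard stays or moves to a neighbouring vertex.

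- In **Eternal Vertex Cover** (EVC) [12], Attacker names an edge, and some guard must cross it.
- In **m-Eternal Domination** (MED) [10], Attacker names an empty vertex, and some guard must move to it.

Given $(G,k)$, the question is whether Defender can answer forever.

### Previous results

Fomin, Gaspers, Golovach, Kratsch and Saurabh [9] showed that EVC is NP-hard, solvable in time $2^{O(n)}$, and fixed-parameter tractable (FPT) in $k$. It remains NP-hard on bipartite graphs [14]. Membership in NP has been open [2, 14]. So has the complexity on graphs of bounded treewidth, a question that goes back to [9]; see [3, 7] for recent accounts.

The *vertex integrity* of $G$ is the minimum, over $D\subseteq V(G)$, of $|D|$ plus the order of a largest component of $G-D$. Misra, Ordyniak, Paesani and Rychlicki [15] proved that EVC is in XP for this parameter, and is FPT if the components are "self-sufficient". Their main open question is whether that hypothesis can be dropped. They also ask about treedepth and treewidth.

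MED is NP-hard on bipartite graphs [6] and lies in EXPTIME. Its PSPACE-hardness, its membership in PSPACE, and its complexity on bounded treewidth have been open [4, 5, 13]. For the different game in which only one guard moves per round, Virgile [16] proved EXPTIME-completeness when the initial position is prescribed or the graph is directed.

### New results

**Theorem 1.** There is a constant $d$ such that EVC and MED are EXPTIME-complete on bipartite graphs of treedepth at most $d$.

**Theorem 2.** For every $c$ there is a $\kappa$ such that neither problem can be solved in time $O(n^c)$ on $n$-vertex bipartite graphs of vertex integrity at most $\kappa$. In particular, neither is FPT parameterized by vertex integrity.

**Theorem 3.** There are constants $\varepsilon>0$ and $p$ such that neither problem can be solved in time $O(2^{\varepsilon n})$ on $n$-vertex bipartite graphs of pathwidth at most $p$.

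All three theorems hold whether or not guards may share a vertex. Theorem 3 matches the $2^{O(n)}$ upper bound. For EVC we obtain the following classification.

| Parameter | Complexity of EVC |
|---|---|
| vertex cover number | FPT [9] |
| vertex integrity | in XP [15], but not FPT (Theorem 2) |
| treedepth, pathwidth, treewidth | EXPTIME-complete at a constant value, hence not in XP (Theorem 1) |

Membership of EVC in PSPACE is sometimes quoted with a reference to [9], for example in [15]. By Theorem 1, that statement is equivalent to PSPACE = EXPTIME. The configuration-graph algorithm gives only membership in EXPTIME.

### Method

We first build graphs in which the guards must encode a solution of a constraint system and can change only a bounded number of variables per round (Sections 3 and 4). This gives the game a persistent memory. Two obstacles remain: Defender chooses the initial position, and every guard move is reversible. Section 5 removes both, and Section 6 simulates alternating machines.

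We use three known ideas. Routing a spare guard through a connected set of guards comes from [10, 12]. Encoding a tape by local constraints to keep the width bounded follows [17]. Deriving polynomial lower bounds for games from the time hierarchy follows [1].

## 2. Conventions and the request game

A position is *safe* if Defender can answer forever from it. Safe positions are vertex covers in EVC and dominating sets in MED. In EVC, an attack on an edge with both ends occupied can be answered by a swap, so we ignore such attacks. We write $x\to e$ for an attack on an edge $xe$ with $x$ occupied and $e$ empty.

Suppose the last vertex of a path is empty and all its other vertices are occupied. To *shift* along the path is to advance each of these guards by one step. This vacates the first vertex and fills the last. Shifts along disjoint paths can be made in the same round.

Our strategies for Defender never put two guards on one vertex, while our arguments against Defender allow him to do so. This covers both conventions.

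A **request game** consists of:

- a finite set $Y$, partitioned into nonempty *blocks*;
- a nonempty family of subsets of $Y$, called *clauses*, that includes every 2-element subset of every block;
- a nonempty set $R\subseteq Y$ of *requests*.

Every clause has size 2, except for one designated *wide* clause, which has size at least 2.

A *solution* is a set $T\subseteq Y$ that meets every clause and omits exactly one element of each block. All solutions have size $t=|Y|-\#\text{blocks}$.

Defender *wins at speed $r$* if there is a nonempty family $\mathcal W$ of solutions with the following property. For all $T\in\mathcal W$ and $y\in R\setminus T$ there is an *answer* $T'\in\mathcal W$ with
$$y\in T' \quad\text{and}\quad |T'\setminus T|\le r .$$

**Lemma 4.** If $X\subseteq Y$ is disjoint from exactly $\mu$ clauses, then $|X|+\mu\ge t$. If $\mu=0$ and $|X|=t$, then $X$ is a solution.

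*Proof.* If $X$ omits $j$ elements of a block, it misses $\binom j2\ge j-1$ clauses inside that block. Summing over the blocks gives the inequality. If $\mu=0$, then $j\le1$ for every block, and $|X|=t$ forces $j=1$ for every block. ∎

## 3. From the request game to Eternal Vertex Cover

Fix a request game and an integer $r\ge1$. The graph $G$ contains the set $Y$, a set of $r+2$ vertices called *buses*, and the following gadgets.

**Test gadgets.** For each clause $C$, fix $y_C\in C$ and add four copies of a 6-cycle
$$w,\ h_1,\ b_1,\ u,\ b_2,\ h_2 .$$
In each copy, join $w$ to $y_C$, join $b_1$ to all of $C\setminus\{y_C\}$, and join $u$ to all buses. We call $w$ the *centre* and $h_1,h_2$ its *slots*.

**Demand gadgets.** For each $y\in R$, add a centre adjacent to $y$ and to three new slots. Add three more such gadgets whose centres have no neighbour in $Y$, and call them *drains*.

The elements of $Y$ and the slots of demand gadgets are *public*. Join every public vertex to every bus. The buses and all vertices $u,b_1,b_2$ are *anchors*. Attach two pendant leaves to each anchor.

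Let $K$ be the set of anchors and centres, and put
$$k=|K|+t+2 .$$

The graph is bipartite. One side contains the buses, the centres and the vertices $b_i$. The other contains $Y$, the slots and the vertices $u$. Each leaf goes opposite its anchor.

The set $V(G)\setminus K$ is independent, and each of its vertices is adjacent to an anchor. The graph $A$ induced by the anchors is a complete bipartite graph between the buses and the vertices $u$, with the $b_i$ pendant. It remains connected if we delete one bus, or one bus and one $b_i$.

**Proposition 5.**

(a) If Defender wins the request game at speed $r$, then $(G,k)$ is a yes-instance of EVC.

(b) If $(G,k)$ is a yes-instance of EVC, then Defender wins the request game at speed $r+4$.

### Proof of (a)

Let $\mathcal W$ be a winning family. Defender uses two kinds of positions, always with $T\in\mathcal W$.

- A *plain* position is $K\cup T\cup\{s,s'\}$, where $s,s'$ are distinct vertices outside $K\cup T$ and $s'$ is public.
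- A position *open at the centre $w$* is $(K\setminus\{w\})\cup T\cup N(w)$, where $|N(w)\setminus T|=3$.

Both are vertex covers of size $k$. Plain positions exist, since $s,s'$ can be slots of a drain. We show that Defender can always stay among these positions.

Consider an attack $x\to e$ on a plain position. Then $x\in K$.

*Case 1: $x$ is an anchor.* Shift from $s$ through $A$ to $x$ and then to $e$. The result is plain.

*Case 2: $x$ is a centre with an occupied neighbour $v$.* If $v=s$, shift along $s,x,e$. Otherwise $v$ is public, and we shift from $s$ through $A$ to a bus and then along $v,x,e$. The result is plain.

*Case 3: $x$ is the centre of a test gadget for $C$, and $N(x)$ is unoccupied.* Since $y_C\notin T$, some $y\in T\cap C$ is adjacent to the vertex $b_1$ of this gadget. Choose an anchor $a$ adjacent to $s$ and a bus $z\ne a$. Move the guard on $x$ to $e$, and make two disjoint shifts:

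- If $e=h_i$, shift along $s',z,y_C$, and from $s$ through $A-z$ to $h_{3-i}$.
- If $e=y_C$ and $a\ne b_1$, shift along $s',z,y,b_1,h_1$, and from $s$ through $A-\{z,b_1\}$ to $h_2$.
- If $e=y_C$ and $a=b_1$, shift along $s,b_1,h_1$ and along $s',z,u,b_2,h_2$.

The result is open at $x$.

*Case 4: $x$ is the centre of a demand gadget, and $N(x)$ is unoccupied.* If the gadget belongs to $y\in R$, let $T'$ be the answer to $y$. If it is a drain, let $T'=T$. Move the guard on $x$ to $e$.

To reach the open position for $T'$, we must turn $T\cup\{s,s',e\}$ into $T'\cup N(x)$. Both sets have size $t+3$ and contain $e$. Call the vertices lying only in the first set *sources*, and those lying only in the second *targets*. There are equally many of each, and at most $r+2$.

All targets are public, and so are all sources except possibly $s$. The vertex $s$ reaches some bus by a path whose inner vertices are non-bus anchors. Hence we can shift from the sources to the targets along disjoint paths, each using its own bus. The result is open at $x$.

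Now consider a position open at $w$. Write $N(w)\setminus T=\{p,s,s'\}$, where $p$ is a slot and $s'$ is public. Any slot of $w$ can serve as $p$.

- For an attack $x\to w$ with $x$ a slot, take $p=x$ and move that guard to $w$. The result is plain.
- For an attack $x\to w$ with $x\in Y$, shift from $p$ through $A$ to a bus and then along $x,w$. The result is plain.
- Any other attack $x\to e$ has $e\notin N[w]$, so it is also an attack on the plain position $K\cup T\cup\{s,s'\}$. The response given above touches neither $w$ nor $p$. Make that response, and move the guard on $p$ to $w$ in the same round. ∎

### Proof of (b)

The *star* of a vertex $x\in K$ consists of $x$ and its leaves or slots. The stars partition $V(G)\setminus Y$. In a safe position each star holds at least one guard. Its *excess* is its number of guards minus one.

Each star has at least two outer vertices. So a star of excess zero has its only guard on the vertex of $K$. Call a gadget *clean* if all its stars have excess zero.

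**Claim.** In a safe position, if no vertex of a clause $C$ is occupied, then no test gadget for $C$ is clean.

Suppose one is clean, and attack $w\to y_C$ in it. No neighbour of $w$ was occupied, so $w$ becomes empty. Hence $h_1$ and $h_2$ must be filled, necessarily from $b_1$ and $b_2$. The leaves of $b_1$ and $b_2$ stay empty, so both $b_1$ and $b_2$ must be refilled. Only the single guard on $u$ can reach either of them. This contradiction proves the claim.

Take a safe position. Let $X$ be the set of occupied vertices of $Y$, let $g\ge|X|$ be the number of guards on $Y$, and let $E$ be the total excess. If $X$ misses $\mu$ clauses, the claim and Lemma 4 give
$$t+2=g+E\ \ge\ |X|+4\mu\ \ge\ t+3\mu .$$
Thus $\mu=0$, $|X|\ge t$ and $E\le2$.

Call a safe position *tight* if the centre of some demand gadget is empty. The three slots of that centre are then occupied, so its star accounts for all the excess. Every other star has excess zero, and $g=|X|=t$. By Lemma 4, $X$ is a solution. Let $\mathcal W$ be the family of solutions of tight positions.

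The family $\mathcal W$ is nonempty. Indeed, in any safe position one of the three drains is clean. An attack from its centre to a slot empties the centre, so a safe response is tight.

Now take a tight position with solution $T$, and let $y\in R\setminus T$. The centre $w$ of the demand gadget for $y$ is occupied, because $y$ is empty. So this gadget is clean. Attack $w\to y$. A safe response leaves $w$ empty and is therefore tight. Its solution $T'$ contains $y$, and all of $K\setminus\{w\}$ is occupied in it.

The three slots of $w$ must have been filled from buses. This leaves $r-1$ of the guards that started on buses. Consider a vertex $y'\in T'\setminus T$ other than $y$, and the guard that entered it.

1. The guard cannot come from a centre. That centre would have had no occupied neighbour, so it would now be empty.
2. The guard may come from a bus. Charge $y'$ to this guard.
3. The guard may come from the vertex $b_1$ of a gadget for a non-wide clause. Then $y'$ is the only neighbour of $b_1$ in $Y$, and it was empty. So $b_1$ is refilled from $u$. The vertex $u$ is not refilled from $b_2$, since nothing could then refill $b_2$. So $u$ is refilled from a bus. Charge $y'$ to that bus guard.
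4. The guard may come from the vertex $b_1$ of a gadget for the wide clause. This happens for at most four vertices $y'$.

No bus guard is charged twice. Hence $|T'\setminus T|\le 1+(r-1)+4=r+4$. ∎

## 4. From the request game to m-Eternal Domination

The graph $G'$ contains $Y$ and a set $Z$ of $r+1$ buses. Each bus has one pendant leaf and is adjacent to all of $Y$. For each clause $C$, add three *clause vertices*, each with neighbourhood $C$.

For each $y\in R$, add two copies of a gadget on vertices $w,p_1,p_2,p_3,p_4,v$ with the following edges:

- the centre $w$ is adjacent to all four $p_i$;
- $p_1$ and $p_2$ are adjacent to $y$;
- $p_3$ and $p_4$ are adjacent to $v$;
- $v$ is adjacent to all buses.

Let $K'$ be the set of buses and centres, and put $k'=|K'|+t+1$. The graph is bipartite, with the buses, the clause vertices and the $p_i$ forming one side.

**Proposition 6.** Both parts of Proposition 5 hold for MED and $(G',k')$.

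*Proof.* (a) Defender uses two kinds of positions, with $T\in\mathcal W$.

- A *plain* position is $K'\cup T\cup\{s\}$, where $s\notin K'\cup T$ is not a vertex $p_i$ of any gadget.
- An *open* position is $(K'\setminus\{w\})\cup T\cup\{v,p_i\}$, where $w,v,p_i$ belong to one gadget whose request lies in $T$.

The set $Z\cup T$ is connected and dominates everything except the centres and the $p_i$. So in a plain position, an attack on any vertex other than a $p_i$ is answered by a shift from $s$ through $Z\cup T$.

Suppose a plain position is attacked at a vertex $p_i$ of a gadget for $y$. Let $T'=T$ if $y\in T$, and otherwise let $T'$ be the answer to $y$. Move the guard on $w$ to $p_i$. It remains to turn $T\cup\{s\}$ into $T'\cup\{v\}$.

There are at most $r+1$ sources and equally many targets, and we join them through distinct buses as before. This needs modification only if $s$ is a clause vertex, say for $C$. Then choose $y'\in C\cap T'$. If $y'\notin T$, it is a target, and the guard on $s$ moves there directly. If $y'\in T$, route the path from $s$ through $y'$ to a bus. The result is open.

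In an open position there are three cases.

- An attack on $w$ is answered from $p_i$, giving a plain position.
- An attack on another $p_j$ of the same gadget is answered by a shift from $p_i$ through the connected set $Z\cup T\cup\{v\}$.
- Any other attack is answered as in the plain position $K'\cup T\cup\{v\}$, while the guard on $p_i$ returns to $w$.

(b) A *zone* is a bus with its leaf, or the closed neighbourhood of a centre. The $|K'|$ zones are disjoint, and each holds a guard in every safe position.

Let $X$ be the occupied part of $Y$, and suppose it misses $\mu$ clauses. Their $3\mu$ clause vertices must be occupied. So $t+1\ge|X|+3\mu\ge t+2\mu$, which gives $\mu=0$ and $|X|\ge t$. After counting one guard per zone and $t$ guards on $Y$, just one guard is left over.

Call a safe position *tight* if some gadget vertex $v$ is occupied. Then $X$ is a solution, each zone holds exactly one guard, and all clause vertices are empty. Let $\mathcal W$ be the family of these solutions.

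Take any safe position and any $y\in R$. In one of the two gadgets for $y$, the zone holds a single guard and $v$ is empty. That guard dominates both $p_3$ and $p_4$, so it is on $w$. Attack $p_3$. After a safe response, $w$ and $p_4$ are empty, so $v$ is occupied. The new position is tight, and hence $\mathcal W\ne\emptyset$.

Suppose the old position was tight with solution $T\not\ni y$, and let $T'$ be the new solution. Then $p_1$ is also empty after the response, so $y\in T'$.

A vertex $y'\in T'\setminus T$ cannot be entered from a vertex $p_1$ or $p_2$ of any gadget. If the only guard of that zone had been on one of these two while $y'$ was empty, the other would have been undominated. So $y'$ is entered from a bus, and $|T'\setminus T|\le r+1$. ∎

## 5. Programming the request game

We now introduce a game that is easy to program. It has directed transitions and a prescribed initial position.

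A **program** has a finite set $\Gamma$ of *colours*, a finite set of *control states*, and an initial control state $q_0$. Each control state has a set of *forbidden colours* and a family of *challenges*. A challenge is a possibly empty set of *rules* $(a\to b,q')$, where $a,b\in\Gamma$ and $q'$ is a control state.

A **board** is a nonempty graph $H$, whose vertices are called *cells*, with an initial colouring $\chi_0$. Each edge has a set of forbidden pairs of colours for its two ends.

A position $(q,\chi)$ is *legal* if $\chi$ contains no forbidden pair and no colour forbidden by $q$. The **recolouring game** starts at $(q_0,\chi_0)$, which must be legal. In each round:

1. Attacker chooses a challenge of the current control state.
2. Defender chooses a rule $(a\to b,q')$ in it, recolours one cell of colour $a$ with $b$, and changes the control state to $q'$. The new position must be legal.

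A player who cannot move loses, and Defender wins infinite plays. We write "go to $q'$" for the set of rules $(a\to a,q')$, $a\in\Gamma$.

**Proposition 7.** Fix a program. There is a constant $r$ such that every board $H$ can be converted into a request game for which the following are equivalent:

- Defender wins the recolouring game;
- Defender wins the request game at speed $r$;
- Defender wins the request game at speed $r+4$.

Moreover, $Y$ is partitioned into sets $Y_0$ and $Y_i$, $i\in V(H)$, whose sizes are bounded in terms of the program, and $R\subseteq Y_0$. Every non-wide clause lies in some $Y_0\cup Y_i$, or in $Y_i\cup Y_j$ for an edge $ij$ of $H$.

*Proof.* We transform the game in four steps. From Step 1 onwards, Defender may choose any legal starting position.

**Step 1: freeing the initial position.** Replace the colour of cell $i$ by a pair $(\chi_0(i),a)$ with $a\in\Gamma\cup\{\bot\}$. The first component is fixed for that cell. The old rules and prohibitions refer to the second component. The value $\bot$ occurs in no forbidden pair, but it is forbidden by every old control state.

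Add three control states, each with a single challenge.

- In *erase*, Defender changes one second component other than $\bot$ to $\bot$ and stays, or goes to *blank*.
- The state *blank* forbids all second components other than $\bot$. Defender goes to *load*.
- In *load*, Defender changes one colour $(a,\bot)$ to $(a,a)$ and stays, or goes to $q_0$.

Give every old control state the extra challenge "go to *erase*".

Defender can always carry out this restart, because every partial colouring that arises is a restriction of a colouring without forbidden pairs. So if he wins the original game, he wins the new one by beginning afresh after each restart.

Conversely, both loops are finite. From any legal position, unless Defender gets stuck, Attacker can reach an old control state, call for a restart, and so reach $(q_0,\chi_0)$. Thus a win from any legal position yields a win in the original game.

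**Step 2: pointing at the cell.** Give each cell a *flag* bit. For every rule $\rho=(a\to b,q')$ of the program from Step 1, add two *pointing states* $\rho_1$ and $\rho_2$, which are identified if $a=b$. Forbidden pairs remain forbidden everywhere. The other conditions for legality are:

- in a non-pointing state $q$, no cell is flagged and no colour forbidden by $q$ occurs;
- in $\rho_1$, some cell is flagged and all flagged cells have colour $a$;
- in $\rho_2$, some cell is flagged and all flagged cells have colour $b$.

A challenge is now a set of control states. An old challenge $O$ becomes $\{\rho_1:\rho\in O\}$. The state $\rho_2$ has the single challenge $\{q'\}$. If $a\ne b$, then $\rho_1$ has the single challenge $\{\rho_2\}$.

Defender answers by moving to a control state in the challenge and making at most one *edit*, which is a change of one colour or of one flag. The result must be legal.

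Starting from a non-pointing state, he must flag one cell of colour $a$. If $a\ne b$, he must then recolour that cell with $b$. Finally he must unflag it. Each of these actions uses the only edit of its round, so the sequence is exactly one application of $\rho$. From a pointing state, play reaches a non-pointing state within two rounds. Hence the winner is unchanged.

Let $Q$ be the resulting set of control states. No $q\in Q$ belongs to one of its own challenges.

**Step 3: making the control reversible.** Let $J$ be the undirected graph on $Q\times\mathbb Z_4$ in which each $\{q\}\times\mathbb Z_4$ is a 4-cycle in its natural order and $Q\times\{0\}$ is a clique. Let $\mathcal F$ consist of the sets
$$F^+=Q\times\{1,2\},\qquad F^-=Q\times\{2,3\},$$
and, for every $q\in Q$ and every challenge $O$ of $q$, the set
$$F_{q,O}=\big((Q\setminus O)\times\{0\}\big)\cup\{(q,1),(q,3)\}.$$

The control is now a vertex $(q,j)$ of $J$, and legality means legality for $q$. Attacker names a set $F\in\mathcal F$ containing the current control vertex. Defender moves the control to a neighbour outside $F$ and makes at most one edit.

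At $(q,0)$ Attacker may name $F_{q,O}$, and the neighbours outside this set are exactly $O\times\{0\}$. So this move is the challenge $O$ of Step 2. Every other move of Attacker can be answered inside the current 4-cycle with no edit:

- against $F_{q,O}$ at $(q',0)$ with $q'\ne q$, move to $(q',1)$;
- against $F_{q,O}$ at $(q,1)$ or $(q,3)$, move to $(q,2)$;
- against $F^+$, change the second coordinate by $1\to0$ or $2\to3$;
- against $F^-$, change it by $3\to0$ or $2\to1$.

Thus a win for Defender in Step 2 gives a win here. Conversely, the listed control moves against $F^+$ and $F^-$ are forced. So Attacker can force the second coordinate to $0$ within two rounds, and then play the game of Step 2. The winner is unchanged.

**Step 4: encoding moves by Hamming distance.** Describe each cell by three variables: its colour, its flag, and the pair of both. One edit changes exactly two variables. Any larger change of the colours and flags changes at least three.

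Describe the control vertex by several variables, each a function on $V(J)$. Begin with the identity function, the indicator $\mathbf 1_F$ of each $F\in\mathcal F$, and the indicator $\pi$ of the vertices whose first coordinate is a pointing state. The indicators have domain $\{0,1\}$. Let $\lambda$ be the number of these variables.

For distinct $v,v'\in V(J)$, consider the quotient map that identifies $v$ with $v'$ and nothing else. Adding it as a variable raises by one the number of variables on which $v$ and $v'$ agree. It does not affect this number for any other pair of distinct vertices.

Add enough copies of these maps that distinct vertices agree on exactly $\lambda+3$ control variables if they are adjacent in $J$, and on exactly $\lambda$ otherwise. Let $N$ be the total number of control variables, and put $r_0=N-\lambda-1$. Adjacent control vertices now differ in $r_0-2$ variables, and distinct non-adjacent ones differ in $r_0+1$.

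It follows that two positions with distinct control vertices differ in at most $r_0$ variables if and only if the control vertices are adjacent and at most one edit is made.

Finally, add four clones of every variable, each required to equal the original, and put $r=5r_0$. All distances are now multiples of 5, so the bounds $r$ and $r+4$ permit the same moves.

Consistency of all these variables is expressed by constraints on two variables at a time. Legality is expressed by constraints between the colour variables of adjacent cells, constraints between the identity variable and the pair variable of each cell, and one further condition:
$$\pi\ne1\quad\text{or}\quad\text{some flag is not }0. \tag{$*$}$$

Let $Y$ contain an element $(x,d)$ for each variable $x$ and each value $d$ in its domain, with one block per variable. Represent an assignment $\alpha$ by
$$T_\alpha=\{(x,d):\alpha(x)\ne d\}.$$
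Then $|T_\beta\setminus T_\alpha|$ is the Hamming distance between $\alpha$ and $\beta$.

Besides the pairs inside blocks, take a clause $\{(x,d),(x',d')\}$ for each combination of two values excluded by a constraint. Condition $(*)$ is the wide clause
$$\{(\pi,1)\}\cup\{(\mathrm{flag}_i,0):i\in V(H)\}.$$
Solutions now correspond exactly to the legal positions of Step 3.

Put $R=\{(\mathbf 1_F,1):F\in\mathcal F\}$. The request $(\mathbf 1_F,1)$ is available exactly when the control vertex is in $F$, and an answer must move it out of $F$. So at either speed, the request game is the game of Step 3.

Let $Y_0$ consist of the blocks of the control variables, and $Y_i$ of the blocks of cell $i$, including the clones in both cases. This partition has the stated properties. ∎

**Corollary 8.** Fix a program and one of the problems EVC and MED. From a board $H$ with $h=|V(H)|+|E(H)|$, one can compute in time $O(h^3)$ a bipartite instance on $O(h)$ vertices that is a yes-instance exactly when Defender wins the recolouring game. Its graph has

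1. bounded vertex integrity if $H$ has no edges;
2. bounded treedepth if $H$ is a disjoint union of stars;
3. bounded pathwidth if $H$ is a path.

All bounds and implied constants depend only on the program.

*Proof.* Combine Proposition 7 with Proposition 5 or 6. The construction lists a bounded number of vertices and edges for each cell and each edge of $H$, which gives the size and time bounds.

Let $D$ consist of $Y_0$, the buses, the gadgets for requests, any drains, and the gadgets for the wide clause and for the clauses inside $Y_0$. Here pendant leaves go with their neighbours, and in MED the gadgets for a clause are its clause vertices.

Let $V_i$ consist of $Y_i$ and the gadgets for the other clauses inside $Y_0\cup Y_i$. For an edge $ij$, let $V_{ij}$ consist of the gadgets for the remaining clauses inside $Y_i\cup Y_j$.

These sets partition the vertices and have bounded size. Every edge that avoids $D$ lies inside one of them, or joins $V_{ij}$ to $V_i$ or $V_j$. Statement 1 follows by deleting $D$.

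For statement 2, delete $D$, and then delete $V_i$ for the centre $i$ of each star. This removes a bounded number of vertices from each component left by $D$. Each remaining component lies in some $V_{ij}\cup V_j$. So the treedepth is bounded.

For statement 3, use the bags $D\cup V_i\cup V_{i,i+1}\cup V_{i+1}$. ∎

## 6. Simulating alternating machines

The states of an alternating machine are existential or universal. Its accepting configurations form the smallest set that contains every existential configuration with an accepting successor, and every universal configuration whose successors are all accepting.

We use two standard facts.

- **(F1)** $\mathrm{DTIME}(2^{O(m)})$ equals alternating linear space [8]. By enlarging the alphabet, every language in this class is accepted by a one-tape alternating machine that moves its head at every step and never tries to leave the cells holding the input and its endmarkers.
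- **(F2)** Every language in P is accepted by an alternating two-way finite automaton with a fixed number of heads, which move on the input and its endmarkers [8, 11].

In our simulations, an existential configuration has one challenge for each applicable transition. A universal configuration has one challenge, in which Defender chooses among all applicable transitions. All intermediate control states have exactly one challenge. Suppose Defender can simulate each transition faithfully and can neither cheat nor stall. Then Attacker wins exactly when the machine accepts.

**Lemma 9.** Let $L\in\mathrm{DTIME}(2^{O(m)})$. For each of the following two kinds of board, there are a program and a polynomial-time map from words $x$ to boards such that Attacker wins if and only if $x\in L$. Here $m=|x|+2$.

(i) A disjoint union of stars with $O(m^2)$ cells.

(ii) A path with $m$ cells.

*Proof.* Take a machine for $L$ as in (F1). The board has *tape cells* $1,\dots,m$. The colour of a tape cell consists of a tape symbol and a mark from
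$$\{\text{none},\ \text{head},\ \mathsf A,\ \mathsf B,\ \mathsf A^*,\ \mathsf B^*\}.$$
Between simulated steps, one cell is marked head and the others are unmarked. The control stores the machine state and the scanned symbol. The initial colouring is the initial tape, with the head on the left endmarker.

A transition that moves right is simulated as follows.

- Defender recolours the head cell with the written symbol and the mark $\mathsf A$.
- He marks an unmarked tape cell of his choice with $\mathsf B$, keeping its symbol and storing it in the control.
- He runs a subroutine CHECK.
- He unmarks the $\mathsf A$-cell and changes the mark $\mathsf B$ to head.

For a left move, exchange $\mathsf A$ and $\mathsf B$ in this list, leaving CHECK unchanged.

Let $i$ be the $\mathsf A$-cell and $j$ the $\mathsf B$-cell. We need CHECK to take finitely many rounds, to restore the colouring, and to be passable exactly when $j=i+1$.

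*(i) Stars.* Attach $\ell$ leaves, called *beads*, to tape cell $\ell$. Beads have their own colours $0,\alpha,\beta$, and all start with colour $0$. The forbidden pairs impose three conditions:

- a bead may have colour $\alpha$ only if its tape cell is marked $\mathsf A$ or $\mathsf A^*$;
- a bead may have colour $\beta$ only if its tape cell is marked $\mathsf B$ or $\mathsf B^*$;
- a tape cell marked $\mathsf A^*$ or $\mathsf B^*$ has no bead of colour $0$.

CHECK has four phases.

1. Recolour one bead $0\to\beta$.
2. As often as Defender wishes, recolour one bead $0\to\alpha$ and then one bead $0\to\beta$.
3. Change $\mathsf A$ to $\mathsf A^*$ and $\mathsf B$ to $\mathsf B^*$, and then change both back.
4. Recolour beads $\alpha\to0$ or $\beta\to0$, one at a time, and leave through a control state that forbids $\alpha$ and $\beta$.

Both loops are finite. After $c$ repetitions in phase 2, cell $i$ has $c$ nonzero beads and cell $j$ has $c+1$. Phase 3 is possible exactly when $c=i$ and $c+1=j$. So Defender can pass exactly when $j=i+1$.

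*(ii) Path.* Join consecutive tape cells. On the edge between $\ell$ and $\ell+1$, allow $\mathsf A^*$ at $\ell$ only if $\ell+1$ is marked $\mathsf B$ or $\mathsf B^*$. Allow $\mathsf B^*$ at $\ell+1$ only if $\ell$ is marked $\mathsf A$ or $\mathsf A^*$.

CHECK is phase 3 alone. It is passable exactly when $j=i+1$ or $(i,j)=(m,1)$. The second case would require a right move from cell $m$ or a left move from cell $1$, so it never occurs. ∎

**Lemma 10.** For every unary language $U\in\mathrm P$ there is a program with the following property. For each $m$, there is an edgeless board with $O(m)$ cells, computable in time $O(m^2)$, on which Attacker wins if and only if $1^m\in U$.

*Proof.* Take an automaton for $U$ as in (F2). On input $1^m$, its heads have positions in $\{0,\dots,m+1\}$.

For each head $j$, create $m+1$ cells with colours $0_j$ or $1_j$, all initially $0_j$. The position of head $j$ is the number of cells of colour $1_j$. Moving the head is one recolouring, $0_j\to1_j$ or $1_j\to0_j$.

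Before each simulated transition, Defender declares what each head reads. The declaration is stored in the control, and he must prove it:

- for the left endmarker, he passes through a control state that forbids $1_j$;
- for the right endmarker, he passes through a control state that forbids $0_j$;
- for an input symbol, he applies a rule $0_j\to0_j$ and then a rule $1_j\to1_j$.

He can prove the true declaration and no other. So the simulation is faithful. ∎

## 7. Proofs of the theorems

Running times refer to multitape Turing machines. The statements are unaffected by passing to a polynomially related model.

**Upper bound.** We recall the standard argument [9]. We may assume $k\le n$, so there are at most $4^n$ positions, even if guards may share vertices. Whether one position answers a given attack on another is a bipartite matching problem. Repeatedly delete every position at which some attack has no answer among the remaining positions. The surviving positions are exactly the safe ones. This takes time $2^{O(n)}$ for both problems.

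**Proof of Theorem 1.** By padding, $\mathrm{DTIME}(2^{O(m)})$ contains an EXPTIME-complete language $L$. Lemma 9(i) and Corollary 8 reduce the complement of $L$ in polynomial time to either problem on bipartite graphs of bounded treedepth. That complement is also EXPTIME-complete. The upper bound gives membership in EXPTIME. ∎

**Proof of Theorem 2.** We may assume that $c\ge3$ is an integer. By the time hierarchy theorem, there is a binary language $L$ that is decidable in time $O(2^{(c+1)\ell})$ but not in time $O(2^{c\ell})$, where $\ell$ is the input length. Let
$$U=\{1^m:\text{the binary expansion of } m \text{ is } 1x \text{ with } x\in L\}.$$
Since $2^{|x|}\le m<2^{|x|+1}$, the language $U$ is in P but is not decidable in time $O(m^c)$.

Lemma 10 and Corollary 8 map $1^m$ in time $O(m^3)$ to a bipartite instance on $O(m)$ vertices that is a no-instance exactly when $1^m\in U$. Its vertex integrity is at most a constant $\kappa$ that depends only on $U$. An $O(n^c)$ algorithm for these instances would decide $U$ in time $O(m^c)$, a contradiction.

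An FPT algorithm would run in time $O(n^c)$ for every fixed $\kappa$, with one exponent $c$. So no such algorithm exists. ∎

**Proof of Theorem 3.** By the time hierarchy theorem, some $L\in\mathrm{DTIME}(2^{O(m)})$ is not decidable in time $O(2^m)$. Lemma 9(ii) and Corollary 8 reduce its complement in polynomial time to bipartite instances of bounded pathwidth with $n\le Cm$ vertices, for a constant $C$. An algorithm running in time $O(2^{n/C})$ would decide $L$ in time $O(2^m)$. Take $\varepsilon=1/C$. ∎

## 8. Open questions

Our width bounds are large constants, and we have not tried to optimize them. In particular, the conjecture of [7] that EVC is NP-hard on series-parallel graphs remains open. Our graphs contain many disjoint cycles, so the parameterization by feedback vertex set number, raised in [15], also remains open.

## References

1. A. Adachi, S. Iwata, T. Kasai. Some combinatorial game problems require $\Omega(n^k)$ time. *J. ACM* 31 (1984).
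2. J. Babu, L. S. Chandran, M. Francis, V. Prabhakaran, D. Rajendraprasad, N. J. Warrier. On graphs whose eternal vertex cover number and vertex cover number coincide. arXiv:1812.05125.
3. J. Babu, P. Ghosal, C. Simoes. Eternal vertex cover problem on Halin graphs. arXiv:2607.23155.
4. V. Blažej, J. M. Křišťan, T. Valla. On the m-eternal domination number of cactus graphs. arXiv:1907.07910.
5. V. Blažej, J. M. Křišťan, T. Valla. Computing m-eternal domination number of cactus graphs in linear time. arXiv:2301.05155.
6. T. Calamoneri, F. Corò, N. Misra, S. G. Nanoti, G. Paesani. m-Eternal domination and variants on some classes of finite and infinite graphs. arXiv:2507.09283.
7. T. Calamoneri, F. Corò, G. Paesani. The minimum eternal vertex cover problem on a subclass of series-parallel graphs. arXiv:2504.04897.
8. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28 (1981).
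9. F. V. Fomin, S. Gaspers, P. A. Golovach, D. Kratsch, S. Saurabh. Parameterized algorithm for eternal vertex cover. *Inform. Process. Lett.* 110 (2010).
10. W. Goddard, S. M. Hedetniemi, S. T. Hedetniemi. Eternal security in graphs. *J. Combin. Math. Combin. Comput.* 52 (2005).
11. K. N. King. Alternating multihead finite automata. *Theoret. Comput. Sci.* 61 (1988).
12. W. F. Klostermeyer, C. M. Mynhardt. Edge protection in graphs. *Australas. J. Combin.* 45 (2009).
13. W. F. Klostermeyer, C. M. Mynhardt. Protecting a graph with mobile guards. arXiv:1407.5228.
14. N. Misra, S. G. Nanoti. Eternal vertex cover on bipartite and co-bipartite graphs. arXiv:2201.03820.
15. N. Misra, S. Ordyniak, G. Paesani, M. Rychlicki. Structural parameterizations for eternal vertex cover. arXiv:2609.17891.
16. V. Virgile. *Mobile Guards' Strategies for Graph Surveillance and Protection.* PhD thesis, University of Victoria, 2024.
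17. M. Wrochna. Reconfiguration in bounded bandwidth and tree-depth. *J. Comput. System Sci.* 93 (2018).
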